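\documentclass[12pt]{article}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}{\medbreak\noindent$\blacktriangleright$ }

\title{Busemann points of the Cartan group: a short proof}
\author{Claude}
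\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Bodart and Tashiro: the reduced horoboundary of the discrete Cartan group contains a continuum of Busemann points, each with an infinite orbit. The proof rests on one telescoping sum along a path, and needs no upper estimate on word lengths.
\end{abstract}

\bigbreak

Every finitely generated group acts on the horofunction boundary of its Cayley graph, a construction that goes back to Gromov \cite{Gromov}. The most concrete points of this boundary are the Busemann points, which are the limits of geodesic rays. Identifying horofunctions at bounded distance from one another gives the reduced horoboundary, on which the group still acts.

\bigbreak

For nilpotent groups, early results suggested that these objects are small. Develin described the boundary of abelian groups \cite{Develin}. Walsh found finite orbits for all nilpotent groups, and listed the Busemann points of the Heisenberg group with its standard generators \cite{Walsh}. Tointon and Yadin conjectured that polynomial growth allows only countably many Busemann points \cite{TY}. Bader and Finkelshtein conjectured that nilpotent groups act trivially on their reduced horoboundaries \cite{BF}.

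\bigbreak

Bodart and Tashiro \cite{BT} refuted both conjectures using the Cartan group $\Cc$, the free $3$-step nilpotent group on two generators $x,y$, with $S=\{x^{\pm1},y^{\pm1}\}$. Write $\hat g\in\Z^2$ for the abelianization of $g\in\Cc$. For each direction $u$ in the plane, they lift a lattice approximation of the half-line $\R^+u$ to a geodesic ray $\gamma_u$. Their main theorem is the following.

\begin{maintheorem}[{\cite[Theorems C and 3.7]{BT}}; Theorem \ref{thm:main} below]\label{thm:A}
The classes $[b_{\gamma_u}]$ in the reduced horoboundary $\partial^r(\Cc,S)$ are pairwise distinct, and
\[ \Stab_\Cc([b_{\gamma_u}])\le\{g\in\Cc:\hat g\in\R u\}. \]
In particular, each of these classes has an infinite orbit.
\end{maintheorem}

The original proof, the only one we know of, estimates $b_{\gamma_u}$ on $[\Cc,\Cc]$ from both sides. The lower bound decomposes a planar curve and controls the barycenters of its winding numbers, following \cite[\S4]{Bodart}. The upper bound modifies a path in three stages, with cases depending on the arithmetic of $u$. Our proof differs in two ways.
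\begin{itemize}[leftmargin=6mm]
\item We compare two Busemann points \emph{along the ray of one of them}, where its values are known exactly. The upper bound is then unnecessary, and we do not reprove it. This requires a lower bound on all of $\Cc$, not just on $[\Cc,\Cc]$.
\item We obtain that lower bound from a potential $V\colon\Cc\to\R$, read off from a $4\times4$ matrix. It is constant along $\gamma_u$ and never decreases at a step which goes forward. A telescoping sum replaces the planar topology, and all slopes are treated at once.
\end{itemize}

Several ideas come from earlier work. The rays are those of \cite{BT}, and so is the insight that the transverse component of the barycenter is the obstruction; $V$ extends that quantity (Remark \ref{rem:bary}). Comparing Busemann points by switching between their rays appears in \cite[Proposition 2.1]{Walsh} and \cite[Proposition 1.10]{BT}. The competition between $T^2$ and $T^3$ in Lemma \ref{lem:lower} has a counterpart in \cite[Lemma 3.2]{BT}. In the form used here, it is a discrete version of Liu and Sussmann's argument for the minimality of an abnormal curve of Martinet type \cite{LS}. No result from these papers is used in the proof.

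\section{Preliminaries}

\subsection{Horofunctions and Busemann points}

Let $\G$ be a group with a finite symmetric generating set $S$ and left-invariant word metric $d$. The \emph{horoboundary} $\partial(\G,S)$ consists of the pointwise limits of the functions $d(g,\cdot)-d(g,e)$, $g\in\G$, other than these functions themselves. The group acts on it by $(g\cdot\varphi)(h)=\varphi(g^{-1}h)-\varphi(g^{-1})$.

\medbreak

A \emph{geodesic ray} is a sequence $\eta=(\eta_n)_{n\ge0}$ with $d(\eta_m,\eta_n)=|m-n|$. It may start anywhere. For each $g\in\G$, the integers $d(\eta_m,g)-m$ are non-increasing and bounded below, hence eventually constant. The \emph{Busemann point} of $\eta$ is
\[ b_\eta(g)=\lim_{m\to\infty}\big(d(\eta_m,g)-d(\eta_m,e)\big). \]
Directly from the definition,
\begin{equation}\label{eq:ray}
b_\eta(\eta_n)=b_\eta(\eta_0)-n\qquad\text{and}\qquad g\cdot b_\eta=b_{g\eta}.
\end{equation}

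\subsection{Reduced horoboundary}

We write $[\varphi]=[\psi]$ when $\varphi-\psi$ is bounded. These classes form the \emph{reduced horoboundary} $\partial^r(\G,S)$. The action of $\G$ preserves this relation, so it descends to $\partial^r(\G,S)$.

\section{The Cartan group}

\subsection{A matrix model}

We represent directions by vectors $u=(u_1,u_2)$ with $|u_1|+|u_2|=1$. Fix one with $u_1,u_2\ge0$; the other quadrants will follow by symmetry. Define two homomorphisms $\ell,t\colon\Cc\to\R$ by
\begin{equation}\label{eq:coord}
\hat g=\ell(g)\,u+t(g)\,(-1,1).
\end{equation}
Thus $\ell(x)=\ell(y)=1$, $t(x)=-u_2$ and $t(y)=u_1$, and $t(g)=0$ if and only if $\hat g\in\R u$. A step $g\to gs$ in the Cayley graph is \emph{forward} if $s\in\{x,y\}$, and \emph{backward} if $s\in\{x^{-1},y^{-1}\}$. It changes $\ell$ by $+1$ or $-1$ accordingly, and it changes $t$ by at most $1$.

\begin{definition}
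The \emph{cost} of $g\in\Cc$ is
\[ c(g)=t(g)^2-\dist(t(g),\Z)^2=\max_{j\in\Z}\big(2j\,t(g)-j^2\big). \]
\end{definition}

\noindent The two expressions show that
\begin{equation}\label{eq:cost}
0\le c\le t^2,\qquad c=0\ \text{ where }|t|\le\tfrac12,\qquad c\ge j^2\ \text{ where }|t|\ge j\quad(j\in\N).
\end{equation}
The next lemma is the only place where the proof of Theorem \ref{thm:A} uses the nilpotent structure of $\Cc$.

\begin{lemma}\label{lem:V}
There is a function $V\colon\Cc\to\R$ with $V(e)=0$ and
\[ V(gx)=V(gy)=V(g)+c(g)\qquad\text{for all }g\in\Cc. \]
\end{lemma}

\begin{proof}
For $\tau\in\R$, let
\[ M(\tau)=\begin{pmatrix}1&\tau&\tau^2&0\\0&1&2\tau&0\\0&0&1&1\\0&0&0&1\end{pmatrix}. \]
This matrix permutes the row vectors of the form $(1,r,r^2,z)$, according to the rule
\[ (1,\;r,\;r^2,\;z)\,M(\tau)=\big(1,\;r+\tau,\;(r+\tau)^2,\;z+r^2\big). \]
The unitriangular $4\times4$ matrices form a $3$-step nilpotent group, so $x\mapsto M(t(x))$, $y\mapsto M(t(y))$ extends to a representation $\rho$ of $\Cc$. By the rule above, the first row of $\rho(g)$ has the form $(1,t(g),t(g)^2,E(g))$, where $E(e)=0$ and
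\[ E(gx)=E(gy)=E(g)+t(g)^2. \]
The second coordinate of \eqref{eq:coord} is an integer, so $\dist(t(g),\Z)=\dist(\ell(g)u_2,\Z)$. Define $F\colon\Z\to\R$ by $F(0)=0$ and $F(k+1)=F(k)+\dist(ku_2,\Z)^2$, and take $V=E-F\circ\ell$.
\end{proof}

\subsection{Construction of the rays}

\begin{definition}
Let $u$ be a direction in any quadrant. A \emph{staircase of direction $u$} is a path $\gamma=(\gamma_n)_{n\ge0}$ in the Cayley graph of $\Cc$ such that, for all $n$,
\[ \gamma_0=e,\qquad\|\hat\gamma_n\|_1=n,\qquad\|\hat\gamma_n-nu\|_\infty\le\tfrac12. \]
\end{definition}

A staircase projects to a geodesic ray of $\Z^2$, so it is a geodesic ray of $\Cc$. The automorphisms $x\mapsto x^{\pm1}$, $y\mapsto y^{\pm1}$ are isometries which send staircases to staircases, changing the signs of the coordinates of $u$. For $u_1,u_2\ge0$, one obtains a staircase by rounding $nu_2$ to a nearest integer $r_n$ and lifting the path $(n-r_n,r_n)$.

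\medbreak

The ray $\gamma_u$ of \cite[\S3.2]{BT} is a staircase. Indeed, its projection is the monotone path which sorts the unit squares according to the side of $\R^+u$ on which their centers lie. For $u_1,u_2\ge0$, this means that $\R u$ meets the segment joining the two centers $\hat\gamma_{u,n}\pm(-\frac12,\frac12)$, and the meeting point is $nu$. Centers lying on $\R^+u$ correspond to ties in the rounding. We allow ties to be broken arbitrarily.

\medbreak

From now on, $\gamma$ is a staircase of our fixed direction $u$, with $u_1,u_2\ge0$. All its steps are forward and $|t(\gamma_m)|\le\frac12$. By \eqref{eq:cost} and Lemma \ref{lem:V},
\begin{equation}\label{eq:gamma}
\ell(\gamma_m)=m\qquad\text{and}\qquad c(\gamma_m)=V(\gamma_m)=0\qquad\text{for all }m\ge0.
\end{equation}

\subsection{A lower bound on lengths}

To get from $g$ to $\gamma$, a path has to bring $V$ to $0$, and only backward steps can lower $V$. If the path strays to distance $T$ from $\R u$, each backward step gains at most about $T^2$, while the return to the line costs about $T^3$. This gives the key estimate.

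\begin{lemma}\label{lem:lower}
For $g\in\Cc$, let $\Delta(g)=b_\gamma(g)+\ell(g)$. Then
\[ \Delta(g)\ge0\qquad\text{and}\qquad V(g)\le16\,\Delta(g)^3. \]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(g)$. Choose $m$ with $d(\gamma_m,g)=m+b_\gamma(g)$, and a geodesic $g=g_0,g_1,\dots,g_L=\gamma_m$. Along it $\ell$ increases by $m-\ell(g)=L-\Delta$, so exactly $\Delta/2$ of its steps are backward. In particular, $\Delta$ is a non-negative integer. Let $T\ge1$ be the least integer such that $|t(g_i)|<T$ for all $i$.

\step By Lemma \ref{lem:V} and \eqref{eq:cost},
\[ V(g_i)-V(g_{i+1})+c(g_i)=\begin{cases}0&\text{if $g_i\to g_{i+1}$ is forward,}\\ c(g_i)+c(g_{i+1})\le2T^2&\text{if it is backward.}\end{cases} \]
Summing over $0\le i<L$, and using $V(g_L)=c(g_L)=0$, we get
\begin{equation}\label{eq:sum}
V(g)+\sum_{i=0}^Lc(g_i)\le\Delta T^2.
\end{equation}

\step The sequence $|t(g_i)|$ reaches at least $T-1$, ends at a value at most $\frac12$, and moves by at most $1$ at a time. It therefore visits each interval $[j,j+1)$ with $j\in\{1,\dots,T-1\}$. By \eqref{eq:cost},
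\begin{equation}\label{eq:cubic}
\sum_{i=0}^Lc(g_i)\ge\sum_{j=1}^{T-1}j^2\ge T^2\Big(\frac T3-\frac12\Big).
\end{equation}
If $T\ge3\Delta+2$, then \eqref{eq:sum} and \eqref{eq:cubic} give $V(g)\le0$. Otherwise $T\le3\Delta+1$, and \eqref{eq:sum} gives $V(g)\le\Delta(3\Delta+1)^2\le16\Delta^3$.
\end{proof}

\subsection{Return to the reduced horoboundary}

The lemma forces every ray in the class of $\gamma$ to end up in a fixed strip around $\R u$, wherever it starts.

\begin{proposition}\label{prop:strip}
Let $\eta$ be a geodesic ray with $[b_\eta]=[b_\gamma]$. Then $\ell(\eta_n)=n+O(1)$, and $|t(\eta_n)|<1$ for all large $n$.
\end{proposition}

\begin{proof}
Let $k_n$ be the number of backward steps among the first $n$ steps of $\eta$, so that $\ell(\eta_n)=\ell(\eta_0)+n-2k_n$. By the hypothesis and \eqref{eq:ray}, $b_\gamma(\eta_n)=-n+O(1)$. Hence
\[ 0\le\Delta(\eta_n)=-2k_n+O(1), \]
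and both $k_n$ and $\Delta(\eta_n)$ are bounded. This proves the first claim, and Lemma \ref{lem:lower} shows that $V(\eta_n)$ is bounded above.

For large $n$ the step $\eta_n\to\eta_{n+1}$ is forward, so $V(\eta_{n+1})-V(\eta_n)=c(\eta_n)\ge0$. Therefore $\sum_nc(\eta_n)<\infty$. Since $c\ge1$ where $|t|\ge1$, the second claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\gamma,\gamma'$ be staircases of arbitrary directions $u,v$.
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item If $[b_{\gamma'}]=[b_\gamma]$, then $v=u$.
\item $\Stab_\Cc([b_\gamma])\le\{g\in\Cc:\hat g\in\R u\}$. The right-hand side has infinite index in $\Cc$, and equals $[\Cc,\Cc]$ when $u$ has irrational slope.
\end{enumerate}
\end{theorem}

\begin{proof}
After applying an automorphism $x\mapsto x^{\pm1}$, $y\mapsto y^{\pm1}$, we may assume $u_1,u_2\ge0$.

\step (a) Proposition \ref{prop:strip} and \eqref{eq:coord} give $\hat\gamma'_n=nu+O(1)$. By definition $\hat\gamma'_n=nv+O(1)$, so $v=u$.

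\step (b) Suppose that $g$ fixes $[b_\gamma]$, and let $k\in\N$. Then $[b_{g^k\gamma}]=g^k\cdot[b_\gamma]=[b_\gamma]$, so Proposition \ref{prop:strip} applies to the ray $g^k\gamma$. For large $n$ we obtain
\[ k\,|t(g)|\le|t(g^k\gamma_n)|+|t(\gamma_n)|<\tfrac32. \]
As $k$ is arbitrary, $t(g)=0$, that is, $\hat g\in\R u$. The kernel of the non-zero homomorphism $t\colon\Cc\to\R$ has infinite index. If the slope is irrational, then $\R u\cap\Z^2=\{0\}$, so this kernel is $[\Cc,\Cc]$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}. We close with two remarks, neither of which is needed for it.

\begin{remark}\label{rem:bary}
On $[\Cc,\Cc]$, the function $V$ coincides with $E$ and is additive. Let $u^\perp=(-u_2,u_1)$. On the element which goes once counterclockwise around the unit square of center $p$, adding up the four steps gives $V=-2\langle p,u^\perp\rangle$. Hence $V(h)=-2\langle B(h),u^\perp\rangle$ for all $h\in[\Cc,\Cc]$, where $B$ is the non-normalized barycenter of \cite{BT}. So Lemma \ref{lem:lower} contains the lower bound of \cite[Theorem 3.5]{BT}, in the explicit form
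\[ b_\gamma(h)\ge\tfrac12\sqrt[3]{-\langle B(h),u^\perp\rangle}. \]
\end{remark}

\begin{remark}
For irrational slopes, the inclusion in (b) is an equality, because every $h\in[\Cc,\Cc]$ fixes $[b_\gamma]$. To see this, note that $\phi(g)=ghg^{-1}h^{-1}$ is a homomorphism from $\Cc$ to its center, so it depends only on $\hat g$. We have
\[ h\gamma_n\cdot h^{-2}\cdot(\gamma_n^{-1}\gamma_{2n})\cdot h=\gamma_{2n}\cdot\phi(\gamma_{2n}\gamma_n^{-2}), \]
and the last factor takes finitely many values because $\hat\gamma_{2n}-2\hat\gamma_n$ is bounded. Thus $d(h\gamma_n,\gamma_{2n})\le n+O(1)$, and the triangle inequality gives $b_\gamma\le h\cdot b_\gamma+O(1)$. The same inequality for $h^{-1}$, translated by $h$, is the reverse bound.
\end{remark}

\end{document}
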